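# Higgsing Six-Dimensional Supergravities to F-Theory on Hirzebruch Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generic spectra of F-theory over the surfaces $\mathbb F_n$ are the only endpoints of the Higgs mechanism in six-dimensional $N=1$ supergravity with one tensor multiplet. The gauge group and the matter representations are arbitrary, and no string construction is assumed. The endpoint does not depend on the path taken. It is fixed by the value of the dilaton at which a gauge coupling diverges. The correspondence found by Morrison and Vafa for heterotic strings on $K3$ thus extends, at the level of massless spectra, to all such vacua, including non-geometric ones.

## 1. Introduction

Morrison and Vafa [1] proposed that the $E_8\times E_8$ heterotic string on $K3$, with instanton numbers $(12+n,12-n)$, is dual to F-theory on an elliptic Calabi–Yau threefold over the Hirzebruch surface $\mathbb F_n$. Two observations supported this. When the heterotic gauge group is Higgsed as far as possible, what remains is the group forced by the geometry of $\mathbb F_n$. Moreover, the surviving gauge coupling diverges [2] just where the Kähler class of $\mathbb F_n$ reaches the boundary of its cone. The list of maximally Higgsed spectra was completed in [3] and extended to other bases in [4].

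These arguments start from a $K3$ surface with a gauge bundle. Many vacua with one tensor multiplet have no such description. There are asymmetric orbifolds, for instance, which have no neutral hypermultiplets and violate Kodaira's condition [5]. Anomaly cancellation allows many further spectra for which no construction is known [6,7]. One may therefore ask whether the list of [1,3] reflects geometry or is already forced by supergravity. We prove that it is forced by supergravity.

In section 2 we set up the anomaly conditions and state the result. Section 3 contains the proof, which rests on a Morse index estimate for the D-terms and an inequality between Dynkin indices and dimensions. In section 4 we return to the strong coupling transition and to non-geometric vacua.

The closest earlier work is that of Hamada and Loges [7]. They enumerated by computer the anomaly-free models with one tensor multiplet and no $U(1)$, $SU(2)$, $SU(3)$ or $Sp(2)$ factor, using pruning bounds supported empirically. They observed that all of these Higgs down to the known list. We give a proof, remove the restrictions on the gauge group, and show that every Higgsing of a given model has the same endpoint. The recent classifications [8] use assumptions about BPS strings to constrain the tensor branch. We do not use those assumptions.

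## 2. Supergravities with One Tensor Multiplet

For the moment let the number $T$ of tensor multiplets be arbitrary. The R-symmetry is ungauged, and the massless gauge fields form a compact algebra $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak g_i$ with center $\mathfrak z$. The $H$ charged hypermultiplets span a quaternionic representation $M$, in which half-hypermultiplets are allowed. We write $\sum_{\rm hyp}$ for half the sum over the weights $q$ of $M$.

The Green–Schwarz coefficients are a vector $a\in\mathbb R^{1,T}$ with $a^2=9-T$ and an invariant quadratic form
$$b(t)=b_{\mathfrak z}(t_0)+\sum_i b_i|t_i|^2$$
on $\mathfrak g$, with values in $\mathbb R^{1,T}$. The coroot of a long root has $|t|^2=2$. We impose the standard conditions [6,9,10].

(i) Anomalies cancel. The total number of hypermultiplets is $\dim\mathfrak g+273-29T$, and with $\alpha$ running over the roots,
$$Q_2(t)\equiv\sum_{\rm hyp}q(t)^2-\sum_\alpha\alpha(t)^2=-6\,a\cdot b(t),\qquad Q_4(t)\equiv\sum_{\rm hyp}q(t)^4-\sum_\alpha\alpha(t)^4=3\,b(t)^2. \tag{2.1}$$

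(ii) The vectors $a$ and $b_i$ lie in a unimodular lattice.

(iii) There is a timelike vector $j$ with $j\cdot a<0$ and $j\cdot b(t)>0$ for all $t\ne0$.

We need four consequences of these conditions. Normalize the index $I(R)$ so that the adjoint has index $2h$, where $h$ is the dual Coxeter number, and put $x_i=-a\cdot b_i\in\mathbb Z$. The total index of the hypermultiplets under $\mathfrak g_i$ is
$$\iota_i=2h_i+6x_i. \tag{2.2}$$
Evaluating $Q_4-Q_2$ on the coroot of a long root of $\mathfrak g_i$ gives the genus formula
$$g_i\equiv1+\tfrac12(b_i^2-x_i)=\tfrac1{24}\sum_{\rm hyp}(q^4-q^2)\ge0. \tag{2.3}$$
Next let $t$ have no component in $\mathfrak g_i$. Write $\tau_R(t)\dim R$ for the contribution to $\sum_{\rm hyp}q(t)^2$ of the hypermultiplets in the representation $R$ of $\mathfrak g_i$. The mixed terms of $Q_4$ give
$$b_i\cdot b(t)=\sum_RI(R)\,\tau_R(t)\ge0. \tag{2.4}$$
Finally let $T\le8$ and $0\ne t\in\mathfrak z$. Then $b(t)^2\ge0$, so $b(t)$ lies in the closed forward cone, whose interior contains $-a$. The reversed Schwarz inequality gives (compare [11])
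$$Q_2(t)>0,\qquad Q_2(t)^2\ge12(9-T)\,Q_4(t). \tag{2.5}$$
By the ordinary Schwarz inequality, $t$ therefore acts on at least $12(9-T)$ hypermultiplets.

The D-terms form the hyperkähler moment map $\mu_A(y)(\xi)=\frac12\langle I_A\xi y,y\rangle$, where $I_1,I_2,I_3$ are the complex structures of $M$ and $\xi\in\mathfrak g$. A *Higgsing* is a choice of $y\ne0$ with $\mu(y)=0$. The spaces $\mathfrak gy$ and $I_A\mathfrak gy$ are then mutually orthogonal, and their sum $\mathbb H\mathfrak gy$ is eaten. The new theory has as gauge algebra the stabilizer $\mathfrak g_y$, which is smaller than $\mathfrak g$, and its matter is the orthogonal complement of $\mathbb H\mathfrak gy$. It satisfies (i)–(iii) with $b(t)$ restricted to $\mathfrak g_y$. We call a theory *terminal* if it has no Higgsing.

In supergravity $\mu$ is only the leading term of the true moment map, but each Higgsing does give exact vacua. On the fixed locus of $\mathfrak g_y$, the true moment map takes values in the commutant of $\mathfrak g_y$. Its components along $\mathfrak g_y$ are covariantly constant there, and hence zero. The differential of $\mu$ at $y$ maps onto the remaining components. The implicit function theorem then gives a curve of vacua tangent to $y$ with unbroken algebra $\mathfrak g_y$.

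For $T=1$ we use null coordinates $b=(v,\tilde v)$, in which
$$b\cdot b'=v\tilde v'+\tilde vv',\qquad a=-(2,2),\qquad x=2(v+\tilde v),\qquad g=(v-1)(\tilde v-1).$$
The ratio $\tilde v/v$ is the one which appears in [1]. Our main result is the following.

> *In a theory with $T=1$ satisfying (i)–(iii), at most one simple factor has $b_i^2<0$. If there is one, order the coordinates so that it has $v>0>\tilde v$, and put $n=-2\tilde v/v$. Otherwise put $n=0$. Then $n\in\{0,1,\dots,8,12\}$, and every sequence of Higgsings, continued until it is terminal, ends at the spectrum listed for this $n$ in Table 1.*

| $n$ | 0, 1, 2 | 3 | 4 | 5 | 6 | 7 | 8 | 12 |
|---|---|---|---|---|---|---|---|---|
| gauge algebra | none | $su(3)$ | $so(8)$ | $f_4$ | $e_6$ | $e_7$ | $e_7$ | $e_8$ |
| charged matter | – | – | – | – | – | $\frac12\mathbf{56}$ | – | – |
| neutral hypermultiplets | 244 | 252 | 272 | 296 | 322 | 349 | 377 | 492 |

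**Table 1.** The generic spectra of F-theory over $\mathbb F_n$ [1,3].

## 3. Mathematical Aspects of the Higgs Mechanism

We first relate the existence of a Higgsing to a count of multiplets, and then show that large Dynkin indices make this count favorable. This disposes of all theories in which every $x_i$ is positive. We next treat a factor with $x_i\le0$, and finally show that the endpoint is unique.

### 3.1. Zeros of the Moment Map

Let a compact group act on a quaternionic representation $M$ of quaternionic dimension $H$, and let $D$ be the dimension of its image. Let $Z$ be the zero set of $\mu$ on the unit sphere $S\subset M$.

> **(A)** *If $H-D\ge1$, then $Z$ is non-empty. If $H-D\ge2$, then $Z$ is connected.*

The first half is a familiar rule of thumb. We prove both halves by averaging over quaternionic lines, in the manner of Bourguignon and Lawson [12]. Related uses of Morse theory can be found in [13].

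Let $y$ be a critical point of $E=|\mu|^2$ on $S$ with $E(y)>0$, and consider the symmetric operator $L=\sum_AI_A\mu_A(y)$. Criticality means that $Ly=\lambda y$, and then $\lambda=2E(y)>0$. In particular $y\in\mathbb H\mathfrak gy$. The orthogonal complement $U$ of $\mathbb H\mathfrak gy$ is thus tangent to $S$, and it has quaternionic dimension at least $H-D$.

For $z\in U$ we have $\mu(y+z)=\mu(y)+\mu(z)$. The second variation of $E$ along $z$ is therefore
$$\langle Lz,z\rangle-\lambda|z|^2 .$$
The first term sums to zero over $z,I_1z,I_2z,I_3z$, so every quaternionic line in $U$ contains a negative direction. A real subspace of $U$ of codimension less than $H-D$ contains a quaternionic line, as one sees by intersecting it with its images under the $I_A$. Hence the Morse index of $y$ is at least $H-D$.

If $H-D\ge1$, such a point cannot be a minimum, so the minimum of $E$ is zero. If $H-D\ge2$, take a regular value $\epsilon>0$ and perturb $E$ slightly on $\{E>\epsilon\}$ to a Morse function. Its critical points there still have index at least two. Thus $S$ is obtained from $\{E\le\epsilon\}$ by attaching cells of dimension at least two, and $\{E\le\epsilon\}$ is connected. So is $Z$, the nested intersection of these compact sets. This proves (A).

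We will apply (A) to subtheories in the following way. Let $K$ be a subgroup of the gauge group. If $y$ lies in the fixed space $M^K$, then $\mu(y)$ is $K$-invariant and so lies in the commutant of $K$. Hence *in a terminal theory, the moment map of the commutant of $K$ has no non-zero zero on $M^K$.*

### 3.2. Counting of Hypermultiplets

We split $M$ into *blocks*. A half block is an irreducible symplectic representation $R$, with $H_R=\frac12\dim R$ hypermultiplets. It carries no charge under $\mathfrak z$. A full block is $R\oplus\bar R$ for any other irreducible $R$, and has $H_R=\dim R$. The next statement is pure representation theory.

> **(B)** *Suppose that $\iota_i\ge2h_i+6$ for every simple factor. Then $H\ge D$. If $H=D$, the following hold.*
>
> 1. *Every simple factor is $su(2)$ and acts on a single block. This is a full quartet, with $\iota=10$, or a half sextet, with $\iota=35/2$.*
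> 2. *Every full block has at most four hypermultiplets, and the charges of the full blocks under $\mathfrak z$ are linearly independent.*

Write a block as $R=R_1\otimes\dots\otimes R_s$ over the simple factors which act on it. Put $r_i=\dim R_i$, $d_i=\dim\mathfrak g_i$ and
$$c(R_i)=\frac{I(R_i)\,d_i}{r_i},\qquad \eta(R_i)=\frac{c(R_i)}{2h_i+6},\qquad f_i=\min\Big(\eta(R_i),\frac{d_i}{H_R}\Big).$$
Let $(\varepsilon,\delta)$ be $(1,1)$ for a full block and $(\frac12,0)$ for a half block. We claim that
$$\Phi(R)\equiv\sum_if_i+\frac{\delta}{H_R}<1, \tag{3.1}$$
with three exceptions, for which $\Phi=1$. These are a one-dimensional $R$, a full quartet of $su(2)$, and a half sextet of $su(2)$.

Let us see first that this implies (B). The definition of $\iota_i$ gives $\sum_RH_R\,c(R_i)/\iota_i=d_i$, and it follows that $c(R_i)/\iota_i\le f_i$ for every block. Therefore
$$H\ge\sum_RH_R\Phi(R)\ge\sum_id_i+\#\{\text{full blocks}\}\ge D.$$
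Equality forces every block to be exceptional and the charges to be independent. For the quartet and the sextet $f_i=d_i/H_R$, so equality also forces the $su(2)$ to act on no other block.

To prove (3.1), call $R_i$ *tame* if $f_i\le\frac12-\frac1{r_i+1}$. The defining representations of $su(N)$, $sp(k)$ and $so(N)$, $N\ge5$, are always tame, because
$$\eta=\frac{N^2-1}{2N(N+3)},\qquad\frac{2k+1}{4k+16},\qquad\frac{N-1}{2N+2}$$
respectively. So are the $\mathbf 7$ of $g_2$ and the spinors of $so(7)$ and $so(8)$, for which $\eta=\frac27,\frac{21}{64},\frac7{18}$.

*Suppose that all factors are tame.* The case $s=1$ is immediate. For $s\ge2$, order the factors so that $r_1\ge r_2\ge\cdots$. We have $d_i+1\le r_i^2$, and $2d_i\le r_i(r_i+1)$ if $R_i$ is self-dual, as it is in a half block. The terms of $\Phi$ other than $f_1$ and $f_2$ thus add up to at most $(r_2+1)/r_1r_2$. For $r_1\ge3$,
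$$\frac{r_2+1}{r_1r_2}<\frac1{r_1+1}+\frac1{r_2+1},$$
which gives (3.1). If $r_1=2$, all factors are doublets. Then $\Phi\le3s/20+2^{-s}<1$ for $s\le6$, and $\Phi\le(3s+1)2^{1-s}<1$ for $s>6$.

*Suppose that some factor is not tame.* Call it $R_0$, with invariants $r,d,\eta,f_0$. Let $W$ be the product of the other factors, of dimension $w\ge1$, acted on by an algebra of dimension $d_W$. Since $R_0$ is not tame,
$$\varepsilon w<\theta\equiv\frac{2d(r+1)}{r(r-1)}. \tag{3.2}$$
The terms of $\Phi$ other than $f_0$ add up to at most $\ell/r$, where $\ell=(d_W+\delta)/\varepsilon w$. For a full block $\ell\le w$. For a half block, $\ell\le w+1$ if $W$ is symplectic and $\ell\le w-1$ if $W$ is orthogonal. Thus (3.1) holds if
$$r>\frac d{\varepsilon w}+\ell\qquad\text{or}\qquad r(1-\eta)>\ell. \tag{3.3}$$

Assume that the first test fails and that $r\ge d+2$. Then $\theta<2$, so either $w=1$ or we have a half block with $w=2$ or $3$. For $w=1$, $R_0$ must be symplectic with $r\le2d$. For $w=2$, it must be orthogonal with $r\le d+3$. For $w=3$ the first test cannot fail.

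We need therefore consider only representations with $r\le d+1$, orthogonal ones with $r\le d+3$, and symplectic ones with $r\le2d$. For rank at least two, those not already known to be tame are listed in Table 2, which is read off from the standard tables [14]. Its last column follows from (3.2).

| $R_0$ | $\eta$ | $r(1-\eta)\ge$ | $\ell\le$ |
|---|---|---|---|
| $\Lambda^2$ of $su(N)$, $N\ge5$ | $\frac{(N-2)(N+1)}{N(N+3)}$ | $\frac{11}2$ | 5 |
| $S^2$ of $su(N)$, $N\ge3$ | $\frac{(N+2)(N-1)}{N(N+3)}$ | $\frac83$ for $N=3$, otherwise $\frac{25}7$ | 3 |
| $\Lambda^3$ of $su(6),su(7),su(8)$ | $\frac7{12},\frac{24}{35},\frac{135}{176}$ | $\frac{25}3$ | 6 |
| $\Lambda^2_0$ of $sp(k)$, $k\ge3$ | $\frac k{k+4}$ | 8 | 7 |
| $\Lambda^3_0$ of $sp(3),sp(4),sp(5)$ | $\frac{15}{28},\frac{21}{32},\frac34$ | $\frac{13}2$ | 5 |
| $\mathbf{16},\mathbf{20}$ of $sp(2)$ | $\frac58,\frac78$ | $\frac52$ | 1 |
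| spinor of $so(9)$ | $\frac9{20}$ | $\frac{44}5$ | 11 |
| spinor of $so(N)$, $10\le N\le14$ | $\frac{N(N-1)}{16(N+1)}$ | $\frac{86}{11}$ | 7 |
| $\mathbf{26},\mathbf{27},\mathbf{56}$ of $f_4,e_6,e_7$ | $\frac12,\frac{26}{45},\frac{19}{28}$ | $\frac{57}5$ | 9 |
| adjoint | $\frac h{h+3}$ | 4 for $su(3)$, 5 for $sp(2)$, otherwise 6 | 5 |

**Table 2**

The second test in (3.3) settles all cases but the following:

- the $S^2$ of $su(3)$ with $w=3$;
- the adjoint of $su(3)$ or $sp(2)$ in a half block with $w=4$;
- the spinor of $so(9)$ in a half block with $w=8$ or $10$.

In each of these $f_0\le\frac12$. The other terms add up to less than $\frac12$: if $W$ is a defining representation we use its value of $\eta$, and otherwise $d_W+\delta<H_R/2$.

For $su(2)$ we have $r=3,4,5,6$, with $\eta=\frac25,\frac34,\frac65,\frac74$ and $\theta=4,\frac52,\frac95,\frac75$. If $w=1$, then $\Phi<1$ except for the full quartet and the half sextet. If $w\ge2$, then (3.2) leaves the full blocks $(r,w)=(3,2),(3,3),(4,2)$ and the half blocks $(3,2),(3,4),(3,6),(4,3),(4,4),(5,2)$. The largest value of $\Phi$ among these is $\frac9{10}$, attained by the product of a triplet and a quartet. This proves (3.1), and with it (B).

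As a first application we obtain a statement which is not confined to $T=1$.

> **(C)** *Let $T\le8$, and suppose that $a\cdot b_i<0$ for every simple factor. Then every maximal sequence of Higgsings breaks the gauge algebra completely.*

By (2.5) the hypothesis says that $a\cdot b(t)<0$ for all $t\neq0$, so it is preserved by Higgsing. Suppose that such a theory is terminal and $\mathfrak g\ne0$. By (2.2), (A) and (B) we must have $H=D$. If $\mathfrak z\ne0$, the independence of the charges gives a non-zero $t\in\mathfrak z$ which acts on at most four hypermultiplets. This contradicts (2.5). If $\mathfrak z=0$, there are no full blocks, so some $su(2)$ has $\iota=35/2$. This contradicts (2.2).

### 3.3. Factors with Negative Self-Intersection

From now on $T=1$. For a simple factor, $2v$ and $2\tilde v$ are the roots of $X^2-xX+2b^2$. The discriminant is minus the Gram determinant of $a$ and $b$, which is a perfect square by (ii). So $v,\tilde v\in\frac12\mathbb Z$.

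If $b^2\ge0$, then (iii) gives $v,\tilde v\ge0$ and $x>0$. If $b^2<0$, say with $v>0>\tilde v$, then $g\ge0$ forces $v=1$ or $v=\frac12$.

Suppose that two factors had $b^2<0$. Since $b_1\cdot b_2\ge0$, we may take $v_1>0>\tilde v_1$ and $\tilde v_2>0>v_2$. Put $p=v_1\tilde v_2\le1$ and $p'=\tilde v_1v_2>0$. Condition (iii) requires $p'<p$. The integer $b_1\cdot b_2=p+p'$ is then equal to $1$, so $4pp'<1$. But $4pp'=b_1^2b_2^2\ge1$. Hence there is at most one such factor.

If this factor has $x>0$, then $b=(1,-\frac12)$ and $n=1$. If it has $x\le0$, its matter is one of the entries of Table 3.

| algebra | $n$ | hypermultiplets |
|---|---|---|
| $su(N)$, $N\ge2$ | 2 | $2N$ fundamentals |
| $su(3)$ | 3 | none |
| $so(N)$, $N\ge7$ | 2 ($N\le13$), 3 ($N\le12$), 4 ($N\ge8$) | $N-4-n$ vectors, and spinors of total dimension $16(4-n)$ |
| $g_2$ | 2, 3 | $(10-3n)\,\mathbf 7$ |
| $f_4$ | $2,\dots,5$ | $(5-n)\,\mathbf{26}$ |
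| $e_6$ | $2,\dots,6$ | $(6-n)\,\mathbf{27}$ |
| $e_7$ | $2,\dots,8$ | $\frac{8-n}2\,\mathbf{56}$ |
| $e_8$ | 12 | none |
| $su(N)$, $N\ge8$ | 4 | $S^2$ and $N-8$ fundamentals |

**Table 3.** In the last line $b=(\frac12,-1)$. In the others $b=(1,-\frac n2)$ and $x=2-n$.

This table is known [15], and we recall why it is complete. Since $\iota\le2h$, only the representations of asymptotically free or conformal $N=2$ theories in four dimensions can occur. These are listed in [16]. If $x=0$, then $b^2<0$ forces $g=0$, which excludes adjoints and symmetric tensors.

Let $B(R)$ be the coefficient of the independent quartic Casimir, normalized to 1 on the defining representation. By (2.1) the matter has the same total $B$ as the adjoint. For $su(N\ge4)$ and $sp(k\ge2)$, the difference $B-I$ is zero on the fundamental and on the adjoint of $su(N)$. It is 6 on the symmetric tensor and negative on the other candidates. This leaves the first and last lines.

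For $so(N)$, the pair $(I,B)$ is $(2,1)$ for a vector, $(\frac14,-\frac1{16})$ per dimension of a spinor, and $(2N-4,N-8)$ for the adjoint. This gives the third line. For the remaining algebras (2.2) suffices.

### 3.4. The Terminal Theories

Let a theory with $\mathfrak g\ne0$ be terminal. By (C) it has a factor $\mathfrak g_1$ from Table 3. Write $\mathfrak g=\mathfrak g_1\oplus\mathfrak g'$. We will show that $\mathfrak g'=0$ by passing to a subtheory to which (B) applies.

Choose a subgroup $K$ of the group $G_1$ as follows:

- $K=SU(6)$ in the first line of Table 3, if $N\ge7$;
- $K=Spin(12)$ for $so(N)$, if $N\ge13$;
- $K=SU(12)$ in the last line, if $N\ge13$;
- $K=G_1$ in all other cases.

Every representation $R$ in the matter of $\mathfrak g_1$ then satisfies
$$\dim R-\dim R^K\le\frac6{v_1}\,I(R). \tag{3.4}$$
For the defining representations of the classical algebras this is clear from the choice of $K$. For the spinors and the exceptional algebras, $\dim R/I(R)\le\frac{14}3$. For $S^2$ we have $I=N+2$, while the left side is $\frac12N(N+1)$ for $N\le12$ and $12N-66$ for $N\ge13$.

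For $t\in\mathfrak g'$ both coordinates of $b(t)$ are non-negative. Therefore
$$b_1\cdot b(t)\le v_1\tilde v(t)\le-\tfrac12v_1\,a\cdot b(t). \tag{3.5}$$
Combining (2.4), (3.4) and (3.5), we find
$$\sum_{{\rm hyp}\subset M^K}q(t)^2-\sum_\alpha\alpha(t)^2\ \ge\ Q_2(t)-\frac6{v_1}\,b_1\cdot b(t)\ \ge\ \frac12Q_2(t). \tag{3.6}$$
A simple factor $\mathfrak g_i$ of $\mathfrak g'$ thus has index at least $2h_i+3x_i$ on $M^K$. This index is also at least $2h_i+6$. Indeed, if $b_1\cdot b_i=0$ it is $2h_i+6x_i$, and otherwise (3.5) gives $x_i\ge2$.

In the first three cases the commutant of $K$ in $\mathfrak g_1$ is $u(N-6)$, $so(N-12)$ and $u(N-12)$. The indices of their simple parts on $M^K$ are respectively
$$2N,\qquad\text{at least }2(N-8),\qquad(N-10)+(N-8).$$
Each is at least $2h+6$, and the same is true for the $su(2)$ factors of $so(3)$ and $so(4)$.

So (B) applies to the commutant of $K$ acting on $M^K$. By the last remark of section 3.1 together with (A), we are in the case $H=D$.

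Suppose that $\mathfrak g'$ has a simple factor. It is then an $su(2)$ with $4+3x\le35/2$, so $v+\tilde v\le2$ and $g\le1$. But a quartet or a sextet gives $g\ge3$ by (2.3). Thus $\mathfrak g'=\mathfrak z$.

Suppose now that $\mathfrak z\neq0$. The center of the commutant has dimension at most $\dim\mathfrak z+1$, so there are at most this many full blocks in $M^K$. Some non-zero $t\in\mathfrak z$ therefore acts on at most two of them, and so on at most eight hypermultiplets of $M^K$. By (3.6), the Schwarz inequality and (2.5),
$$\tfrac14Q_2(t)^2\le8\,Q_4(t)\le\tfrac1{12}Q_2(t)^2,$$
which is impossible.

Hence $\mathfrak g=\mathfrak g_1$. The entries of Table 3 with $n=2$ have $H>\dim\mathfrak g$, and are not terminal by (A).

Consider an entry with $x<0$ and non-zero matter, other than $e_7$ with $\frac12\mathbf{56}$. It contains a full hypermultiplet in a representation $R$ with $\dim R<\dim\mathfrak g$ which has a non-constant invariant. We can take $R$ to be the vector, the spinor of $so(7)$, the $\mathbf 7$, $\mathbf{26}$, $\mathbf{27}$, $\mathbf{56}$, or $S^2$. A vector $y$ of minimal length in a non-zero closed orbit of the complexified group in $R$ satisfies $\mu(y)=0$ [17]. Such an entry is therefore not terminal. We note for later use that $\mathfrak g_y\neq0$, since $\mathbb H\mathfrak gy\subset R\oplus\bar R$.

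The remaining entries are those of Table 1, and the gravitational anomaly fixes their numbers of neutral hypermultiplets. Every terminal theory thus appears in Table 1.

### 3.5. Independence of the Path

It remains to see which entry is reached. If $n\le2$, then $a\cdot b(t)\le0$ on all of $\mathfrak g$, and this is preserved by Higgsing. The non-trivial entries of Table 1 have $a\cdot b>0$, so the gauge algebra ends up completely broken.

For $n\ge3$ we have $x_1<0$, and we must exclude the possibility that some unusual branch breaks $\mathfrak g_1$ completely. Counting does not exclude it: $e_7$ with $\frac52\mathbf{56}$, for example, has $H=140>133$. We prove the following.

> **(D)** *For an entry of Table 3 with $x<0$, every zero of $\mu$ has a stabilizer of positive dimension.*

Any non-zero stabilizer $\mathfrak g_y$ has $b(t)=b_1|t|^2$, which is spacelike. It has no center, because $Q_4\ge0$ on a center, and it has only one simple factor by (2.4). So the Higgsed theory is again an entry of Table 3 with $x<0$ and the same $n$.

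Take a counterexample to (D) with $d=\dim\mathfrak g$ minimal. Let $Z_0\subset Z$ be the non-empty open set of points with finite stabilizer. For $y\in Z_0$, the line $\mathbb Hy$ is orthogonal to $\mathbb H\mathfrak gy$, so $H-d\ge1$. By the end of section 3.4, $Z_0\ne Z$.

We now use the local normal form for hyperkähler quotients [18]. Near any $y\in Z$, the quotient $\mu^{-1}(0)/G$ is isomorphic to a neighborhood of the origin in the corresponding quotient for the theory Higgsed at $y$, and the isomorphism preserves stabilizer types. If a point of $Z\setminus Z_0$ were a limit of points of $Z_0$, its Higgsed theory would be a smaller counterexample. So $Z_0$ is closed, and $Z$ is disconnected. By (A), $H-d=1$.

For the three classical series with $x<0$, the value of $H-d$ is
$$16+\tfrac12N(N-13),\qquad\tfrac12N(N-15),\qquad1+\tfrac12N(N-15).$$
These correspond to $so(N)$ with $n=3$, to $so(N)$ with $n=4$, and to the last line. The exceptional algebras never have $H-d=1$. Two cases are left, both with $x=-1$:

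- $so(10)$ with $3\cdot\mathbf{10}+\mathbf{16}$, which has a flavor algebra $\mathfrak f=sp(3)$ of index $\iota_{\mathfrak f}=5$;
- $su(15)$ with $S^2+7\cdot\mathbf{15}$, which has a flavor algebra $\mathfrak f=su(7)$ of index $\iota_{\mathfrak f}=15$.

In either case $Z_0$ is a manifold of dimension $4H-3d-1=d+3$. The group $G\times Sp(1)_R$, with $Sp(1)_R$ acting by unit quaternions, acts on it locally freely and so has open orbits. The stabilizer of $y\in Z_0$ in $\mathfrak f\oplus\mathfrak g\oplus sp(1)_R$ is therefore the graph of a homomorphism $\mathfrak f\to\mathfrak g\oplus sp(1)_R$. Its second component vanishes because $\mathfrak f$ is simple of rank greater than one. Let the first have embedding index $e\in\mathbb Z_{\ge0}$.

Under this twisted action of $\mathfrak f$,
$$M=\mathbb H\mathfrak gy\oplus\mathbb Hy\cong(\mathfrak g\oplus\mathbb R)\otimes\mathbb H .$$
Comparing indices gives $\iota_{\mathfrak f}+e(2h-6)=2he$, or $\iota_{\mathfrak f}=6e$. Neither 5 nor 15 is divisible by 6. This proves (D).

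Now take any Higgsing $y$ of a theory with $n\ge3$. The component of $y$ charged under $\mathfrak g_1$ is a zero of the moment map of $\mathfrak g_1$. By (D), $\mathfrak g_y\cap\mathfrak g_1$ is a non-zero ideal of $\mathfrak g_y$. As we saw, it is simple, and its anomaly coefficient is a positive multiple of $b_1$. So $n$ is unchanged at every step, and the endpoint is the entry of Table 1 with this value of $n$. This completes the proof of the result stated in section 2.

## 4. Physical Implications

### 4.1. The Strong Coupling Point

The kinetic term of a gauge factor is proportional to $ve^{-\phi}+\tilde ve^{\phi}$, and it vanishes at $e^{-2\phi}=-\tilde v/v$. In [1] this value was found, for heterotic models on $K3$, to equal the bound $n/2$ on the ratio of the two Kähler parameters of $\mathbb F_n$.

We now see that the relation $-\tilde v/v=n/2$ holds in any theory satisfying (i)–(iii), and that it determines the maximally Higgsed spectrum. At most one gauge coupling can diverge at a finite value of the dilaton. For $n=1,2$ the singular factor is removed by every maximal Higgsing. For $n\ge3$ the singularity persists, at the same value of the dilaton, after any sequence of Higgsings. In particular the bound $n\le12$ and the absence of $n=9,10,11$ among the endpoints require no input from elliptic fibrations.

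### 4.2. Non-Geometric Vacua

A perturbative heterotic vacuum with $N=1$ supersymmetry in six dimensions has $T=1$, whatever its internal conformal field theory. Our result applies to its massless fields, once any $U(1)$ made massive by the Green–Schwarz mechanism has been removed. Every such vacuum can thus be deformed to one with a spectrum from Table 1, which has at least 244 neutral hypermultiplets. No $U(1)$ factor survives, and no exotic representation can obstruct the deformation.

The three heterotic asymmetric orbifolds in Table 2 of [5] provide a check. The first has no factor with $b^2<0$. The second has an $e_8$ without matter, so $n=12$. The third has an $so(8)$ with $\mathbf 8_v+\mathbf 8_s+\mathbf 8_c$, so $n=3$. We predict the endpoints with no gauge algebra, with $e_8$ and with $su(3)$, which are the ones found there by explicit Higgsing.

For $T=0$ the hypothesis of (C) follows from (iii). Every such theory therefore Higgses to the 273 neutral hypermultiplets of F-theory over $\mathbb P^2$. The bound $T\le8$ in (C) is sharp, since the abelian model with $T=9$ in [5] keeps an unbroken $U(1)^8$.

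Our result concerns gauge algebras and massless spectra. It does not determine the unbroken discrete gauge group, and it does not distinguish $\mathbb F_0$ from $\mathbb F_1$. Nor does it show that a given anomaly-free theory has a quantum completion, or that two completions with the same spectrum coincide. For $T\ge2$ several factors with $x_i\le0$ can meet, and we have not classified the terminal theories in that case.
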